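\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}

\title{On the principal radii of gyration of Brownian paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Let $M$ be the gyration tensor of a Brownian motion or Brownian bridge in $\R^d$. We compute the law of each eigenvalue of $M$, in every dimension. For $d=3$, this gives exact formulas for the three expectations which \v{S}olc and Stockmayer estimated by simulation in 1971. The same result provides the law of each eigenvalue of a real Wishart matrix with arbitrary covariance.
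\end{abstract}

\section{Introduction}\label{intro}

This paper is concerned with the eigenvalues $\lambda_1\geq\dots\geq\lambda_d$ of the random matrix
$$M=\int_0^1(B_t-\bar B)(B_t-\bar B)^{\top}dt,\qquad \bar B=\int_0^1B_t\,dt,$$
where $B$ is a Brownian motion or a standard Brownian bridge in $\R^d$. This matrix is called the gyration tensor of the path, and the $\lambda_i$ are its squared principal radii of gyration. They are the usual measure of the shape of an ideal polymer chain or ring. By the Karhunen-Lo\`eve expansion,
\begin{equation}\label{KL}
M=\sum_{k\geq 1}a_kZ_kZ_k^{\top},
\end{equation}
with independent standard Gaussian vectors $Z_k$. For the Brownian motion, $a_k=1/(\pi^2k^2)$. For the bridge, the coefficients are the numbers $1/(4\pi^2k^2)$, each taken twice. The diagonal entries $\xi_1,\dots,\xi_d$ of $M$ are thus independent copies of a variable $\xi$ which follows the Cram\'er-von Mises law in the first case and Watson's law in the second, see \cite{anderson,watson}.\\

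\noindent Consider the physical dimension $d=3$. Although the law of $M$ is invariant under rotations, a typical path is far from round. The simulations initiated by \v{S}olc and Stockmayer \cite{solc} give approximately
$$\E[\lambda_1]:\E[\lambda_2]:\E[\lambda_3]\approx 12:2.7:1$$
for the Brownian motion. To our knowledge, the exact computation of these expectations, and of the laws of the $\lambda_i$, has remained open. The exact results available in three dimensions deal with symmetric functions of the eigenvalues, such as the asphericity \cite{aronovitz,diehl,rudnick}. Individual eigenvalues have been treated for $d=2$ \cite{fougere,gobush} and through expansions in $1/d$ \cite{rudnick}. In general, Fourier inversion leads to an average over the orthogonal group for which no closed form is known, see \cite{eichinger,james}.\\

\noindent We show that this average can be avoided. In any dimension, the generating function of the number of eigenvalues above a given level is a Pfaffian, whose entries are one dimensional integrals built from the law of $\xi$. This gives the law of every $\lambda_i$. For $d=3$, each $\E[\lambda_i]$ is then the expectation of an elementary function of $(\xi_1,\xi_2,\xi_3)$. For instance, in the case of the Brownian motion,
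$$\E[\lambda_2]=\frac16-\int_0^{\infty}\Big(\frac13-\frac{\sinh x-\sin x}{x(\cosh x-\cos x)}\Big)\frac{dx}{\sqrt{\cosh x-\cos x}}.$$

\noindent The values of the $a_k$ play no role in the argument. Taking finitely many of them, we get the law of each eigenvalue of a real Wishart matrix with any covariance, see Theorem \ref{wishart}.\\

\noindent Section \ref{three} gathers the results in dimension three. Section \ref{general} contains the main theorem, its comparison with earlier work, and its proof. The remaining computations are carried out in Appendices A to D.

\section{The case $d=3$}\label{three}

Throughout this section, $B$ is a three dimensional Brownian motion or Brownian bridge. We write $x^+=\max(x,0)$ and $x^-=\max(-x,0)$.

\subsection{The three expectations}

Set $\bar\xi=(\xi_1+\xi_2+\xi_3)/3$, $v_i=\xi_i-\bar\xi$, $V=\max_i|v_i|$ and
$$\Theta=v_1\log|v_2-v_3|+v_2\log|v_3-v_1|+v_3\log|v_1-v_2|.$$
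We define three functions of the diagonal of $M$ by
$$K_1=\bar\xi+\frac{3+\log 2}{2}\,V-\frac{\Theta^+}{2},\qquad K_2=\bar\xi+\frac{\Theta}{2},\qquad K_3=\bar\xi-\frac{3+\log 2}{2}\,V+\frac{\Theta^-}{2}.$$

\begin{theorem}\label{means}
For $i=1,2,3$, we have $\E[\lambda_i]=\E[K_i]$.
\end{theorem}

\noindent The constants of \v{S}olc and Stockmayer are therefore expressed through three independent Cram\'er-von Mises variables. Theorem \ref{means} is derived from Theorem \ref{laws} below in Appendix \ref{proofmeans}.

\subsection{A single integral for the middle eigenvalue}

Each term of $\Theta$ contains the logarithm of a single difference, so that $\E[K_2]$ can be simplified further. Let
$$D(x)=\cosh x-\cos x,\qquad Q(x)=\frac13-\frac{\sinh x-\sin x}{xD(x)}.$$

\begin{corollary}\label{middle}
We have $\E[\lambda_2]=\E[\xi]-\mathrm{Cov}(\xi_1,\log|\xi_1-\xi_2|)$. For the Brownian motion and the Brownian bridge, this quantity is respectively equal to
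$$\frac16-\int_0^{\infty}\frac{Q(x)}{\sqrt{D(x)}}\,dx\qquad\text{and}\qquad\frac1{12}-\frac12\int_0^{\infty}\frac{xQ(x)}{D(x)}\,dx.$$
\end{corollary}

\noindent The proof is the last step of Appendix \ref{proofmeans}. Numerical quadrature gives the values $0.0861$ and $0.0613$, that is $17.2\%$ and $24.5\%$ of $\E[\tr M]$. The first figure agrees with the simulated ratios recalled in the introduction.

\subsection{Normalization by the size of the path}

One often describes the shape by the scale free variables $\lambda_i/\tr M$. Their expectations are given by the same functions.

\begin{corollary}
For $i=1,2,3$, we have
$$\E\Big[\frac{\lambda_i}{\lambda_1+\lambda_2+\lambda_3}\Big]=\E\Big[\frac{K_i}{\xi_1+\xi_2+\xi_3}\Big].$$
\end{corollary}

\begin{proof}
Theorem \ref{means} is proved for every matrix which is admissible in the sense of Section \ref{statement}. For $\mu>0$, $M$ remains admissible under the probability with density proportional to $\exp(-\mu\tr M)$. Hence
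$$\E[\lambda_i\exp(-\mu\tr M)]=\E[K_i\exp(-\mu\tr M)].$$
We integrate over $\mu\in(0,\infty)$, which is a classical way of handling a random normalization, see for example \cite{elie}. Fubini's theorem applies since $K_i$ and $1/\tr M$ are square integrable.
\end{proof}

\subsection{The three distribution functions}

Let $L(x)=\E[(x-\xi)^+]$ and $R(x)=\E[(\xi-x)^+]$, and consider the column vectors $\bL=(L,L',L'')$ and $\bR=(R,R',R'')$.

\begin{theorem}\label{laws}
For every $x$, we have
\begin{align*}
\PP[\lambda_1\leq x]&=\int_0^{\infty}\det\big(\bL(x-u),\bL(x+u),\bL(x)\big)\frac{du}{u},\\
\PP[\lambda_2\leq x]&=\int_0^{\infty}\det\big(\bL(x-u),\bL(x+u),\bL(x)-\bR(x)\big)\frac{du}{u},\\
\PP[\lambda_3> x]&=\int_0^{\infty}\det\big(\bR(x-u),\bR(x+u),\bR(x)\big)\frac{du}{u}.
\end{align*}
\end{theorem}

\noindent This is the case $d=3$ of Theorem \ref{main}. All the functions involved are classical. Indeed, $L(x)-R(x)=x-\E[\xi]$. For the Brownian motion, $L'$ is the series of Bessel functions obtained in \cite{anderson}. For the bridge, Watson's formula \cite{watson} gives
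$$R(x)=\sum_{k\geq 1}\frac{(-1)^{k-1}}{\pi^2k^2}\exp(-2\pi^2k^2x),\qquad x\geq 0.$$

\section{The general case}\label{general}

\subsection{Computation of the laws}\label{statement}

We call a random real symmetric $d\times d$ matrix $M$ \emph{admissible} if $OMO^{\top}$ has the law of $M$ for every orthogonal matrix $O$, and if its diagonal entries are independent copies of a variable $\xi$ whose density $g$ belongs to the Schwartz class. Lemma \ref{schwartz} below shows that the gyration tensors \eqref{KL} are admissible. Define
$$L(x)=\frac{1}{\Gamma(\frac{d+1}{2})}\int_0^{\infty}y^{\frac{d-1}{2}}g(x-y)dy,\qquad R(x)=\frac{1}{\Gamma(\frac{d+1}{2})}\int_0^{\infty}y^{\frac{d-1}{2}}g(x+y)dy.$$
For $F=L$ or $F=R$, we write $\bF=(F,F',\dots,F^{(d-1)})$ and
\begin{equation}\label{defA}
A_F(x)=\int_0^{\infty}\bF(x-u)\wedge\bF(x+u)\,\frac{du}{u}.
\end{equation}
The integral converges absolutely, because the exterior product vanishes at $u=0$ and is rapidly decreasing in $u$. Elements of degree $d$ in the exterior algebra of $\mathbb{C}^d$ are identified with numbers through $e_1\wedge\dots\wedge e_d=1$.

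\begin{theorem}\label{main}
Let $M$ be admissible, let $N(x)$ be the number of its eigenvalues larger than $x$, and let $z\in\mathbb{C}$. If $d=2m+1$, then
$$\E[z^{N(x)}]=\big(A_L(x)-z^2A_R(x)\big)^{\wedge m}\wedge\big(\bL(x)+(-1)^mz\,\bR(x)\big).$$
If $d=2m$, then
$$\E[z^{N(x)}]=\frac{1}{4^m}\binom{2m}{m}\Big((-1)^m\pi z\,\bL(x)\wedge\bR(x)-A_L(x)-z^2A_R(x)\Big)^{\wedge m}.$$
\end{theorem}

\noindent Since $\{\lambda_i>x\}=\{N(x)\geq i\}$, the law of each eigenvalue is read off from the coefficients of these polynomials. The proof occupies Section \ref{proofmain}.

\subsection{Comments about Theorem \ref{main}}

\noindent $\bullet$ If $d=2m$ and $A=\sum_{a<b}A_{ab}\,e_a\wedge e_b$, then $A^{\wedge m}=m!\Pf(A_{ab})$. So the second formula is a Pfaffian of size $d$. Likewise, the first one is a bordered Pfaffian of size $d+1$.\\

\noindent $\bullet$ For $d=3$, the generating function is $(A_L-z^2A_R)\wedge(\bL-z\bR)$. Its coefficients of degree $0$, $1$ and $3$ give Theorem \ref{laws}, for any admissible matrix.\\

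\noindent $\bullet$ The constants can be tested on the Gaussian orthogonal ensemble, for which $\xi$ is standard Gaussian, with distribution function $\Phi$. For $d=2$, we obtain
$$\PP[N(0)=1]=\frac{\pi}{2}(L'R-LR')(0)=\frac{1}{\sqrt2}.$$
For $d=3$, using $L(x)=x\Phi(x)+\Phi'(x)$, we obtain
$$\PP[N(0)=0]=\frac14-\frac{2}{\sqrt{2\pi}}\int_0^{\infty}\Phi(u)\Phi(-u)du=\frac{\pi-2\sqrt2}{4\pi}.$$
These are the known values.\\

\noindent $\bullet$ The proof combines the functional equation of Sato and Shintani \cite{sato,shintani} with de Bruijn's formula \cite{debruijn}. For $z=0$, this functional equation reduces to the Ingham-Siegel integral. That integral was used by Wirtz, Kieburg and Guhr \cite{wirtz1,wirtz2} to write the laws of the extreme eigenvalues of correlated Wishart matrices as invariant matrix integrals, which leads to a Pfaffian formula for the largest one. This is the closest earlier work known to us. Theorem \ref{main} adds the dependence on $z$, hence all the intermediate eigenvalues, together with the real form \eqref{defA} of the entries.

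\subsection{Interpretation in terms of Wishart matrices}

The joint density of the eigenvalues of a real Wishart matrix with covariance $\Sigma$ is a series of zonal polynomials \cite{james,muirhead}. Finite formulas are known when $\Sigma$ is scalar, see for example \cite{chiani}. For general $\Sigma$, besides \cite{wirtz1,wirtz2}, the mean density of the eigenvalues is computed in \cite{recher}. Theorem \ref{main} gives the law of each of them.

\begin{theorem}\label{wishart}
Let $X_1,\dots,X_d$ be independent centered Gaussian vectors in $\R^p$, with the same positive definite covariance. For $x>0$, let $N(x)$ be the number of eigenvalues of $\sum_{j}X_jX_j^{\top}$ larger than $x$. Then the formulas of Theorem \ref{main} hold with $g$ the density of $|X_1|^2$.
\end{theorem}

\noindent Here $L$ and $R$ are smooth except at $0$. Near $u=x$, the integral \eqref{defA} is understood as the distribution $\bF(x-u)$ acting on the smooth function $\bF(x+u)/u$. The result also covers Gaussian polymers with finitely many beads, whatever their architecture. It is proved in Appendix \ref{proofwishart}.

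\subsection{The joint density}

For completeness, we record a formula for the joint law. In the Hermitian case, the density of the eigenvalues is obtained by differentiating the density of the diagonal, see \cite{kieburg}. The real case can be reduced to this one, following the idea used by Flensted-Jensen \cite{flensted} for spherical functions.\\

\noindent Let $n=d(d-1)/2$ and $\Delta(w)=\prod_{i<j}(w_j-w_i)$. For a Hermitian matrix $H$ with eigenvalues $w_1,\dots,w_d$, set
$$W(H)=\frac{(-1)^n}{\Delta(w)}\det\big(g^{(a-1)}(w_b)\big)_{1\leq a,b\leq d}.$$

\begin{proposition}\label{joint}
If $M$ is admissible, the density of $(\lambda_1,\dots,\lambda_d)$ on $\{\lambda_1>\dots>\lambda_d\}$ is
$$\frac{\pi^{d(3-d)/4}}{\prod_{j=1}^d\Gamma(j/2)}\prod_{i<j}(\lambda_i-\lambda_j)\int_{\R^n}W\big(\diag(\lambda)+iC\big)\,dC,$$
where $C$ runs over the real antisymmetric matrices and $dC=\prod_{i<j}dC_{ij}$.
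\end{proposition}

\noindent For the gyration tensor, $g$ vanishes on $(-\infty,0]$, so the domain of integration is bounded. The short proof is in Appendix \ref{proofjoint}.

\subsection{Future developments}

Theorem \ref{main} deals with one level $x$ at a time, and we do not know whether a formula of the same kind exists for several levels. It would also be interesting to analyze the Pfaffians as $d$ tends to infinity, in particular for Wishart matrices whose covariance has several spikes.

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

Fix $x$ and $z$, and set $Y=xI-M$, so that $N(x)$ is the number of negative eigenvalues of $Y$. We compute the Mellin transform
$$Z(s)=\E\big[|\det Y|^sz^{N(x)}\big]$$
and then take $s=0$. We write $\nu=s+(d+1)/2$ and $\eta=e^{i\pi s}$, and powers are principal. The space of real symmetric matrices carries the measure $dY=\prod_{i\leq j}dY_{ij}$, and $\hat f(S)=\int e^{i\tr(SY)}f(Y)dY$.

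\subsubsection*{Step 1: Regularity}

Let $\psi(t)=\E[e^{-it\xi}]$.

\begin{lemma}\label{schwartz}
The gyration tensors \eqref{KL} are admissible. If $M$ is admissible, then $Y$ has a density $f$ in the Schwartz class and, for $S$ with eigenvalues $t_1,\dots,t_d$,
$$\hat f(S)=\prod_{j=1}^de^{ixt_j}\psi(t_j).$$
\end{lemma}

\begin{proof}
By the Landau-Kolmogorov interpolation inequalities on balls of radius one, a rapidly decreasing smooth function with bounded derivatives of all orders is in the Schwartz class.

For \eqref{KL}, the invariance and the independence are clear. The variable $\xi$ has moments of all orders and $|\psi(t)|=\prod_k(1+4a_k^2t^2)^{-1/4}$ is rapidly decreasing. So $\psi$ and $g$ are in the Schwartz class.

Now let $M$ be admissible. The product formula for $\E[e^{i\tr(SY)}]$ follows by diagonalizing $S$. It shows that this function is rapidly decreasing. Moreover $\theta^{\top}M\theta$ has the law of $\xi$ for every unit vector $\theta$. By polarization, all the entries of $M$ have moments of all orders, so the derivatives are bounded.
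\end{proof}

\subsubsection*{Step 2: The functional equation}

Let $\Omega_q$ be the set of invertible symmetric matrices with $q$ negative eigenvalues. For $f$ in the Schwartz class and $\mathrm{Re}(s)>-1$, set
$$\zeta_q(f,s)=\int_{\Omega_q}|\det Y|^sf(Y)dY.$$
We rely on the following result of Sato and Shintani \cite{sato,shintani}, see also \cite[Chapter XVI]{faraut}. The functions $\zeta_q(f,\cdot)$ extend meromorphically to $\mathbb{C}$, and there are meromorphic functions $\gamma_{rq}$, independent of $f$, such that
$$\zeta_r(f,s)=\sum_{q=0}^d\gamma_{rq}(s)\,\zeta_q(\hat f,-\nu),\qquad 0\leq r\leq d.$$
The coefficients were computed by Shintani. We need them in the form below, and we derive this form in Appendix \ref{proofgamma} so that the normalizations can be checked.

\begin{lemma}\label{gamma}
With $p=d-q$, we have
$$\sum_{r=0}^dz^r\gamma_{rq}(s)=(2\pi)^{-d}\pi^{-n/2}\prod_{j=1}^d\Gamma\Big(s+\frac{j+1}{2}\Big)\,e^{-i\pi\nu(p-q)/2}\,U_q,$$
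where
$$U_q=\prod_{l=1}^p\big(1+(-1)^lz\eta\big)\prod_{l=1}^q\big(1+(-1)^lz\eta^{-1}\big).$$
\end{lemma}

\noindent In particular $Z(s)=\sum_rz^r\zeta_r(f,s)$ has a meromorphic extension, still denoted by $Z$. Until the end of Step 4, we assume that $\nu$ is real and negative, and that $2\nu$ is not an integer. The integrals $\zeta_q(\hat f,-\nu)$ then converge absolutely. For an invariant function $G$, Weyl's integration formula \cite[Theorem 3.2.17]{muirhead} reads
\begin{equation}\label{weyl}
\int G(S)dS=\frac{\pi^{d(d+1)/4}}{\prod_{j=1}^d\Gamma(j/2)}\int_{t_1<\dots<t_d}G(\diag(t))\Delta(t)dt.
\end{equation}
Introduce the vector valued function
$$h(t)=\frac{1}{2\pi}(it)^{-\nu}e^{ixt}\psi(t)\,\big(1,it,\dots,(it)^{d-1}\big).$$
We have $\prod_j(it_j)^{-\nu}=e^{-i\pi\nu(p-q)/2}\prod_j|t_j|^{-\nu}$ when $q$ of the $t_j$ are negative, and $\Delta(it)=i^n\Delta(t)$. Hence Lemmas \ref{schwartz} and \ref{gamma} give
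\begin{equation}\label{ordered}
Z(s)=\kappa(s)\,i^{-n}\int_{t_1<\dots<t_d}U_{q(t)}\;h(t_1)\wedge\dots\wedge h(t_d)\,dt,
\end{equation}
where $q(t)$ is the number of negative $t_j$ and
$$\kappa(s)=\pi^{d/2}\prod_{j=1}^d\frac{\Gamma(s+\frac{j+1}{2})}{\Gamma(\frac j2)}.$$

\subsubsection*{Step 3: The weight $U_q$ is a Pfaffian}

Grouping consecutive factors, we see that
\begin{equation}\label{U}
U_q=(1-z^2\eta^2)^{\lfloor p/2\rfloor}(1-z^2\eta^{-2})^{\lfloor q/2\rfloor}(1-z\eta)^{p-2\lfloor p/2\rfloor}(1-z\eta^{-1})^{q-2\lfloor q/2\rfloor}.
\end{equation}
Let $\rho(t)=(-it)^{-\nu}/(it)^{-\nu}=(i^{d+1}\eta)^{\sgn(t)}$. We define an antisymmetric kernel $k$ by its values for $t<t'$. If $d=2m+1$, we take
$$k(t,t')=1-z^2\rho(t)\rho(t'),\qquad\text{and we also set}\qquad \ell(t)=1+(-1)^mz\rho(t).$$
If $d=2m$, we take
$$k(t,t')=1+z^2\rho(t)\rho(t')-z\,i^{-d-1}\big(\rho(t')-\rho(t)\big).$$

\begin{lemma}\label{pfaffian}
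Let $t_1<\dots<t_d$ be non zero. If $d$ is even, $U_{q(t)}$ is the Pfaffian of the matrix $(k(t_i,t_j))$. If $d$ is odd, it is the Pfaffian of this matrix bordered by the last column $(\ell(t_i))$ and the opposite last row.
\end{lemma}

\begin{proof}
For $t<t'$, the value $k(t,t')$ depends only on the signs of $t$ and $t'$. If both signs equal $\varepsilon$, it is $1-z^2\eta^{2\varepsilon}$, for either parity of $d$.

Suppose that $t_i$ and $t_{i+1}$ have the same sign. Rows $i$ and $i+1$ then agree outside columns $i$ and $i+1$. Subtract row and column $i$ from row and column $i+1$, and expand along the new row. The Pfaffian is equal to $k(t_i,t_{i+1})$ times the Pfaffian obtained by deleting these two points. Repeating this operation produces the first two factors of \eqref{U}.

If $d$ is odd, one point $t$ remains, and it contributes $\ell(t)=1-z\eta^{\sgn(t)}$. If $d$ is even, either nothing remains, or two points $t<0<t'$ remain. In the latter case, $\rho(t)\rho(t')=1$ and $\rho(t')-\rho(t)=i^{d+1}(\eta+\eta^{-1})$, so that $k(t,t')=(1-z\eta)(1-z\eta^{-1})$.
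\end{proof}

\noindent Set
$$\mathcal K=\int_{t<t'}k(t,t')\,h(t)\wedge h(t')\,dt\,dt'.$$
De Bruijn's formula \cite{debruijn}, which is obtained by expanding $\mathcal K^{\wedge m}$ and ordering the variables, turns \eqref{ordered} into
\begin{equation}\label{debruijn}
Z(s)=\frac{\kappa(s)\,i^{-n}}{m!}\times
\begin{cases}
\mathcal K^{\wedge m}\wedge\int_{\R}\ell(t)h(t)dt&\text{if } d=2m+1,\\
\mathcal K^{\wedge m}&\text{if } d=2m.
\end{cases}
\end{equation}

\subsubsection*{Step 4: Computation of $\mathcal K$}

For any complex $\nu$, the fractional integrals of $g$ are defined by
$$L_\nu(x)=\int_0^{\infty}\frac{y^{\nu+j-1}}{\Gamma(\nu+j)}g^{(j)}(x-y)dy,\qquad R_\nu(x)=(-1)^j\int_0^{\infty}\frac{y^{\nu+j-1}}{\Gamma(\nu+j)}g^{(j)}(x+y)dy,$$
where $j\geq0$ is any integer with $\mathrm{Re}(\nu)+j>0$. They are entire in $\nu$ and smooth in $x$. Locally uniformly in $\nu$, each derivative of $L_\nu$ is rapidly decreasing at $-\infty$ and has at most polynomial growth at $+\infty$. The same holds for $R_\nu$ with the two ends exchanged. Consequently $A_{L_\nu}(x)$ and $A_{R_\nu}(x)$, defined by \eqref{defA}, are entire functions of $\nu$.\\

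\noindent For our negative $\nu$, choose $j$ such that $0<\nu+j<1$. Fourier inversion for $g^{(j)}$ and the formula $\int_0^{\infty}y^{\alpha-1}e^{-(\delta+it)y}dy=\Gamma(\alpha)(\delta+it)^{-\alpha}$, with $\delta\downarrow0$, give
\begin{equation}\label{fourier}
\int_{\R}e^{iut}h(t)dt=\bL_\nu(x+u),\qquad\int_{\R}e^{iut}\rho(t)h(t)dt=\bR_\nu(x+u).
\end{equation}
We now use
$$\sgn(t'-t)=\frac{1}{i\pi}\int_0^{\infty}\big(e^{iu(t'-t)}-e^{-iu(t'-t)}\big)\frac{du}{u},$$
whose partial integrals are uniformly bounded. Since $h$ is integrable, dominated convergence and \eqref{fourier} yield
$$\int_{t<t'}h(t)\wedge h(t')\,dt\,dt'=\frac12\int_{\R^2}\sgn(t'-t)\,h(t)\wedge h(t')\,dt\,dt'=\frac{1}{i\pi}A_{L_\nu}(x).$$
The same computation with $\rho h$ in place of $h$ gives $A_{R_\nu}(x)/(i\pi)$. Finally, the integrand below is symmetric in $(t,t')$, and so
$$\int_{t<t'}\big(\rho(t')-\rho(t)\big)h(t)\wedge h(t')\,dt\,dt'=\bL_\nu(x)\wedge\bR_\nu(x).$$
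Omitting the argument $x$, we have obtained, for $d=2m+1$,
\begin{equation}\label{Kodd}
i\pi\mathcal K=A_{L_\nu}-z^2A_{R_\nu},\qquad\int_{\R}\ell(t)h(t)dt=\bL_\nu+(-1)^mz\bR_\nu,
\end{equation}
and, for $d=2m$,
\begin{equation}\label{Keven}
i\pi\mathcal K=A_{L_\nu}+z^2A_{R_\nu}-(-1)^m\pi z\,\bL_\nu\wedge\bR_\nu.
\end{equation}

\subsubsection*{Step 5: End of the proof of Theorem \ref{main}}

Insert \eqref{Kodd} or \eqref{Keven} in \eqref{debruijn}. Both sides are meromorphic in $s$ and agree on a real interval, so they agree everywhere. At $s=0$, we have $Z(0)=\E[z^{N(x)}]$, $L_\nu=L$, $R_\nu=R$ and
$$\kappa(0)=\pi^{(d-1)/2}\,\Gamma\Big(\frac{d+1}{2}\Big).$$
It remains to evaluate the constant $\kappa(0)\,i^{-n-m}/(\pi^mm!)$. If $d=2m+1$, then $n+m=2m(m+1)$ is a multiple of $4$ and the constant is $1$. If $d=2m$, then $n+m=2m^2$ and the constant is
$$(-1)^m\frac{\Gamma(m+1/2)}{\sqrt{\pi}\,m!}=\frac{(-1)^m}{4^m}\binom{2m}{m}.$$
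This proves Theorem \ref{main}.\qed

\appendix

\section*{Appendices}

\section{Proof of Theorem \ref{means} and Corollary \ref{middle}}\label{proofmeans}

In the first three steps, $M$ is any admissible $3\times3$ matrix.

\subsection*{Step 1: Integration of the distribution function}

We start from
\begin{equation}\label{trunc}
\E[\min(\lambda_1,T)]=T-\int_{-\infty}^T\PP[\lambda_1\leq x]dx.
\end{equation}
The integrand in the first formula of Theorem \ref{laws} is integrable on $\{x<T,\ u>0\}$. We may therefore restrict it to $u>\varepsilon$ and let $\varepsilon$ tend to $0$ afterwards. Expanding the determinant along its last column, the truncated integral is
$$J_{12}(x)L(x)-J_{02}(x)L'(x)+J_{01}(x)L''(x),\qquad J_{jk}(x)=\int_{|u|>\varepsilon}L^{(j)}(x-u)L^{(k)}(x+u)\frac{du}{u}.$$
Write $L(x)=\E[(x-\xi_1)^+]$ and $L'(x)=\PP[\xi_2<x]$, and regard $L''=g$ as the density of $\xi_3$. Put $a=\xi_1-\xi_3$, $b=\xi_2-\xi_3$ and $T'=T-\xi_3$. With $y=x-\xi_3$, the integral over $x<T$ of the last display is the expectation of
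\begin{multline}\label{kernel}
\int_{y<T',\,|y|>\varepsilon}\Big((2y-a)^+\ind_{\{y>b\}}-(y-a)^+\ind_{\{2y>b\}}\Big)\frac{dy}{y}\\
+\ind_{\{T'>0\}}\int_{|u|>\varepsilon}(-a-u)^+\ind_{\{u>b\}}\frac{du}{u}.
\end{multline}
Uniformly in $\varepsilon<1$, the absolute value of \eqref{kernel} is at most a constant times
$$(|T'|+|a|+|b|)\big(1+\big|\log|T'|\big|+\big|\log|a|\big|+\big|\log|b|\big|\big).$$
As $g$ is bounded, this variable has $L^2$ norm $O(T\log T)$. Thus we can let $\varepsilon\to0$ under the expectation. Moreover the event $\{\max_i\xi_i\geq T\}$, whose probability is rapidly decreasing, gives a negligible contribution as $T\to\infty$.\\

\noindent Let $p=\max(a,b/2)$ and $q=\max(b,a/2)$. On $\{\max_i\xi_i<T\}$, we have $T'>\max(0,p,q)$ and the limit of \eqref{kernel} is
$$T'+p-2q+a\log|q/p|+\ind_{\{a+b<0\}}\big(a+b-a\log|a/b|\big).$$
Letting $T\to\infty$ in \eqref{trunc} and using the exchangeability of $a$ and $b$, we get
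$$\E[\lambda_1]=\E[\xi]+\tfrac12\,\E[J(a,b)],$$
with the symmetric function
$$J(a,b)=p+q-(a-b)\log|q/p|-\ind_{\{a+b<0\}}\big(2(a+b)-(a-b)\log|a/b|\big).$$

\subsection*{Step 2: Symmetrization}

Let $\xi_{(1)}<\xi_{(2)}<\xi_{(3)}$ be the ordered diagonal entries, $\alpha=\xi_{(2)}-\xi_{(1)}$ and $\beta=\xi_{(3)}-\xi_{(2)}$. Given these ordered values, $\xi_3$ is equally likely to be any of them. Hence $\E[\lambda_1]=\E[\xi]+\E[\Sigma]/6$, where $\Sigma$ is the sum of the three quantities in the following table:
$$\begin{array}{c|c|c}
&\alpha<\beta&\alpha>\beta\\[2pt]\hline
\rule{0pt}{14pt}J(\alpha,\alpha+\beta)&\frac32(\alpha+\beta)+\beta\log2&2\alpha+\beta+\beta\log\frac{\alpha+\beta}{\alpha}\\[4pt]
J(-\alpha,\beta)&\frac32\beta+(\alpha+\beta)\log2&2\alpha-\frac12\beta+(\alpha+\beta)\log\frac{2\beta}{\alpha}\\[4pt]
J(-\beta,-\alpha-\beta)&\frac32\alpha+3\beta&2\alpha+\frac52\beta+\alpha\log\frac{2\beta}{\alpha+\beta}
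\end{array}$$
On the other hand, the ordered values of the $3v_i$ are $-(2\alpha+\beta)$, $\alpha-\beta$ and $\alpha+2\beta$. So $3V=\max(2\alpha+\beta,\alpha+2\beta)$ and
$$3\Theta=(\alpha-\beta)\log\frac{\alpha+\beta}{\beta}+(\alpha+2\beta)\log\frac{\alpha}{\beta}.$$
In particular, $\Theta$ has the sign of $\alpha-\beta$. Summing each column of the table, we find in both cases
$$\Sigma=3(3+\log2)V-3\Theta^+.$$
This shows that $\E[\lambda_1]=\E[K_1]$.

\subsection*{Step 3: The two other eigenvalues}

The matrix $-M$ is admissible and its largest eigenvalue is $-\lambda_3$. Replacing $M$ by $-M$ preserves $V$ and changes the signs of $\bar\xi$ and $\Theta$. Step 2 therefore gives $\E[\lambda_3]=\E[K_3]$. Since $K_1+K_2+K_3=\tr M$, we also have $\E[\lambda_2]=\E[K_2]$, and Theorem \ref{means} is proved.

\subsection*{Step 4: Proof of Corollary \ref{middle}}

By exchangeability, $\E[\Theta]=\E[(2\xi_3-\xi_1-\xi_2)\log|\xi_1-\xi_2|]=-2\,\mathrm{Cov}(\xi_1,\log|\xi_1-\xi_2|)$, which is the first assertion. Next,
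$$\log|y|=\int_0^{\infty}\big(\cos t-\cos(ty)\big)\frac{dt}{t},$$
and the partial integrals are bounded by $2\big|\log|y|\big|$. For the matrix \eqref{KL}, we have $\psi(t)=\prod_k(1+2ia_kt)^{-1/2}$ and $\E[\xi e^{-it\xi}]=\psi(t)\sum_ka_k/(1+2ia_kt)$. It follows that
\begin{equation}\label{cov}
\mathrm{Cov}(\xi_1,\log|\xi_1-\xi_2|)=\int_0^{\infty}\prod_k(1+4a_k^2t^2)^{-1/2}\sum_k\Big(a_k-\frac{a_k}{1+4a_k^2t^2}\Big)\frac{dt}{t}.
\end{equation}
Euler's expansions of $\sin w$ and $\cot w$, taken at $w=(1+i)x/2$, give
$$\prod_{k\geq1}\Big(1+\frac{x^4}{4\pi^4k^4}\Big)=\frac{D(x)}{x^2},\qquad\sum_{k\geq1}\frac{1}{\pi^2k^2}\Big(1+\frac{x^4}{4\pi^4k^4}\Big)^{-1}=\frac{\sinh x-\sin x}{2xD(x)}.$$
For the Brownian motion, $\E[\xi]=1/6$ and we put $t=x^2/4$ in \eqref{cov}. The product and the sum become $x/\sqrt{D(x)}$ and $Q(x)/2$. For the bridge, $\E[\xi]=1/12$ and we put $t=x^2$. They become $x^2/D(x)$ and $Q(x)/4$. As $dt/t=2dx/x$, the corollary follows.\qed

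\section{Proof of Lemma \ref{gamma}}\label{proofgamma}

It is enough to treat real $s\geq0$. Let $T_d(Y)=|\det Y|^sz^r$ on $\Omega_r$. For $S\in\Omega_q$ and $p=d-q$, define
$$T_d^*(S)=\pi^{n/2}\prod_{j=1}^d\Gamma\Big(s+\frac{j+1}{2}\Big)|\det S|^{-\nu}\prod_{l=1}^p\big(e^{-i\theta_l}+ze^{i\theta_l}\big)\prod_{l=1}^q\big(e^{i\theta_l}+ze^{-i\theta_l}\big),$$
with $\theta_l=\pi(s+l)/2$. Since $e^{2i\theta_l}=(-1)^l\eta$, the last two products together equal $e^{-i\pi\nu(p-q)/2}U_q$. We claim that
\begin{equation}\label{local}
\int T_d(Y)\Big(\int e^{-i\tr(SY)}\chi(S)dS\Big)dY=\int T_d^*(S)\chi(S)dS
\end{equation}
for every smooth compactly supported $\chi$ such that no lower right principal minor of $S$ vanishes on the support of $\chi$. This implies the lemma. Indeed, apply the functional equation to the function $f$ such that $\hat f=\chi$, where $\chi\geq0$ is supported near a diagonal element of $\Omega_q$, and recall that
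$$f(Y)=(2\pi)^{-d}\pi^{-n}\int e^{-i\tr(SY)}\hat f(S)dS.$$

\noindent We prove \eqref{local} by induction on $d$, with $T_0=T_0^*=1$. Write
$$Y=\begin{pmatrix}y&yv^{\top}\\yv&Y'+yvv^{\top}\end{pmatrix},\qquad S=\begin{pmatrix}a&b^{\top}\\b&S'\end{pmatrix}.$$
Then $dY=|y|^{d-1}dy\,dv\,dY'$, $T_d(Y)=T_1(y)T_{d-1}(Y')$ and
$$\tr(SY)=y\,P_S(v)+\tr(S'Y'),\qquad P_S(v)=a+2b^{\top}v+v^{\top}S'v.$$
The outer integral in \eqref{local} converges absolutely. We integrate first in $Y'$ and use the induction hypothesis, which transforms the left hand side into
$$\int T_1(y)|y|^{d-1}\Big(\int e^{-iyP_S(v)}T_{d-1}^*(S')\chi(S)dS\Big)dv\,dy.$$
The integrations in $v$ and then in $y$ can be performed under the integral in $S$. To justify this, insert the factor $e^{-\delta|v|^2}$, respectively $e^{-\delta|y|}$, and let $\delta\downarrow0$. The limits below are uniform on the support of $\chi$.\\

\noindent Let $\sigma=\det S/\det S'$, and let $\tau$ be the number of positive eigenvalues of $S'$ minus the number of negative ones. The Fresnel integral in $v$ equals
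$$(\pi/|y|)^{(d-1)/2}\,|\det S'|^{-1/2}\,e^{-i\pi\tau\sgn(y)/4}\,e^{-iy\sigma}.$$
Integrating this against $T_1(y)|y|^{d-1}dy$, we obtain
$$\pi^{(d-1)/2}\,\Gamma(\nu)\,|\det S'|^{-1/2}|\sigma|^{-\nu}\big(e^{-i\theta}+ze^{i\theta}\big),\qquad\theta=\frac{\pi}{2}\nu\sgn(\sigma)+\frac{\pi}{4}\tau.$$
The matrix $S$ is congruent to $\diag(\sigma,S')$. If it has $l$ eigenvalues with the sign of $\sigma$, then $\tau=(2l-1-d)\sgn(\sigma)$ and $\theta=\theta_l\sgn(\sigma)$. Multiplying the last display by $T_{d-1}^*(S')$ thus gives $T_d^*(S)$.\qed

\section{Proof of Theorem \ref{wishart}}\label{proofwishart}

The matrix $\sum_jX_jX_j^{\top}$ has the same non zero eigenvalues as the Gram matrix $M=(X_i^{\top}X_j)_{i,j\leq d}$. The law of $M$ is orthogonally invariant and its diagonal entries are independent, with density $g$. Let $G$ be an independent matrix from the Gaussian orthogonal ensemble, with standard Gaussian diagonal. For $0<\varepsilon\leq1$, the matrix $M+\varepsilon G$ is admissible. The associated functions are $L*\varphi_\varepsilon$ and $R*\varphi_\varepsilon$, where $\varphi_\varepsilon$ is the centered Gaussian density with variance $\varepsilon^2$. We let $\varepsilon\to0$ in Theorem \ref{main}.\\

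\noindent For $x>0$, $\det(xI-M)$ is a non zero polynomial in the $X_j$. So $x$ is almost surely not an eigenvalue of $M$, and the left hand side converges to $\E[z^{N(x)}]$.\\

\noindent In polar coordinates, we see that $g(y)=y^{p/2-1}\int e^{-cy}\mu(dc)$ for $y>0$, where $\mu$ is a finite measure with compact support in $(0,\infty)$. Hence, for any $\delta>0$, $g$ is the sum of a Schwartz function and of an integrable function supported in $[0,\delta]$. It follows that $L$ is smooth outside $0$, and that $L*\varphi_\varepsilon$ converges to $L$, with all its derivatives, locally uniformly outside $0$. These derivatives are rapidly decreasing at $-\infty$ and polynomially bounded at $+\infty$, uniformly in $\varepsilon$. The convergence also holds in the sense of distributions on $\R$.\\

\noindent Now split \eqref{defA} by a smooth cutoff supported in $\{x/2<u<3x/2\}$ and equal to $1$ near $u=x$. The part away from $u=x$ converges by dominated convergence. In the other part, a convergent family of distributions acts on test functions which converge with all their derivatives. Therefore $A_{L*\varphi_\varepsilon}(x)$ tends to $A_L(x)$. The same argument applies to $R$.\qed

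\section{Proof of Proposition \ref{joint}}\label{proofjoint}

Write Hermitian matrices as $H=X+iC$, with $X$ real symmetric and $dH=dX\,dC$. The radial part of $dH$ is $\pi^n\Delta(w)^2dw/\prod_{j\leq d}j!$ on $\R^d$, so $W$ is integrable. Let $S$ be real symmetric with distinct eigenvalues $t_j$. By Harish-Chandra's formula \cite{harish}, the average of $e^{i\tr(SUHU^*)}$ over the unitary group is
$$\Big(\prod_{j<d}j!\Big)\frac{\det(e^{it_aw_b})}{i^n\Delta(t)\Delta(w)}.$$
Using the antisymmetry of the determinants and integrating by parts, we deduce that
$$\pi^{-n}\int e^{i\tr(SH)}W(H)dH=\frac{(-1)^n}{i^n\Delta(t)}\int_{\R^d}e^{i\sum_jt_jw_j}\det\big(g^{(a-1)}(w_b)\big)dw=\prod_{j=1}^d\E[e^{it_j\xi}].$$
The right hand side is $\E[e^{i\tr(SM)}]$, and $\tr(SH)=\tr(SX)$. Hence $M$ has the density $\pi^{-n}\int W(X+iC)dC$. This function of $X$ is orthogonally invariant, and we conclude with \eqref{weyl}.\qed

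\end{document}
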